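\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\B{\mathbb B}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\vphi{\varphi}
\def\na{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Per}{\mathrm{Per}}

\title{A L\'evy--Gromov inequality, sharp $\Phi$-entropy inequalities and covariance estimates for isotropic convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

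\begin{document}
\maketitle

\begin{abstract}
We show that one measure on the line, the law of the logarithm of a gamma variable with parameter $r>2$, governs the isoperimetry of all isotropic $(-1/r)$-concave measures. For each $\ep>0$ there is a number $a$, independent of the measure and of the dimension, such that the perimeter with weight $a+|x|$ is at least $1-\ep$ times the isoperimetric profile of this model. No curvature or symmetry is assumed, and the profile is optimal at every volume. We also identify the optimal dimension-free constants in the corresponding Beckner inequalities and asymmetric covariance estimates, for all exponents. For the Poincar\'e inequality the constant is $1/(r-1)$. The extremal measures are Pareto distributions and not Cauchy distributions.
\end{abstract}

\section{Introduction}

Fix $r>2$. Let $n\ge1$, $\beta=n+r$, and let $\vphi:\R^n\to(0,\infty]$ be a lower semicontinuous convex function such that $Z=\int\vphi^{-\beta}dx$ is positive and finite. We consider the probability measure
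\[
d\mu=Z^{-1}\vphi(x)^{-\beta}\,dx .
\]
By a theorem of Borell \cite{Borell75}, these are exactly the absolutely continuous probability measures which are $(-1/r)$-concave, meaning that
\begin{equation}\label{eq:Borell}
\mu\big((1-\tau)A+\tau B\big)\ge\big((1-\tau)\mu(A)^{-1/r}+\tau\mu(B)^{-1/r}\big)^{-r}
\end{equation}
for $0<\tau<1$ and Borel sets $A,B$ of positive measure. They have finite moments of all orders less than $r$. We write $\cM(n,r)$ for the class of those which are \emph{isotropic}, that is, have mean zero and identity covariance. Every such $\mu$ has an affine image in $\cM(n,r)$.

Two kinds of weighted inequalities are known for convex measures. The first kind has sharp constants and needs curvature. Nguyen \cite{Nguyen} proved $\Phi$-entropy inequalities when $\beta>n+1$ and $D^2\vphi\ge c\,\mathbf I_n$, and covariance estimates involving $(D^2\vphi)^{-1}$; see also \cite{BGS,GZ,Huguet}. The hypotheses of his $\Phi$-entropy inequalities force the moments of order $n+2$ to be finite, so they exclude a fixed tail index in high dimension. The second kind needs no curvature. Bobkov and Ledoux \cite[Section 5]{BL} proved that convex measures satisfy Cheeger and Poincar\'e inequalities with a universal weight of the form $m+|x|$; see also \cite{Bobkov07,CGGR}. There $m$ is a typical value of $|x|$, of order $\sqrt n$ in the isotropic case, and the constants are not optimal.

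Our aim is to obtain the optimal constants without any curvature, with $m$ replaced by a number that does not depend on the dimension.

For $a>0$ put $w_a(x)=a+|x|$. The weighted perimeter of a Borel set $A$ is
\[
\Per_a(A)=\inf\Big\{\liminf_{k\to\infty}\int|\na f_k|\,w_a\,d\mu\Big\},
\]
where the infimum runs over all sequences of Lipschitz functions $f_k:\R^n\to[0,1]$ converging to $1_A$ in $L^1(\mu)$. Let $G_r$ be a random variable with density $t^{r-1}e^{-t}/\Gamma(r)$ on $(0,\infty)$, let $Q:(0,1)\to(0,\infty)$ be its quantile function, and let $\lambda_r$ be the law of $\log G_r$. Set
\[
J(u)=\frac{Q(u)^re^{-Q(u)}}{\Gamma(r)},\qquad I_r(u)=\min\{J(u),J(1-u)\},
\]
with the value $0$ at $u=0,1$. Since $\lambda_r$ is log-concave, $I_r$ is its isoperimetric profile. Our main result is the following comparison theorem.

\begin{theorem}\label{thm:iso}
For every $r>2$ and $\ep>0$ there is $a=a(r,\ep)$ such that
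\begin{equation}\label{eq:iso}
\Per_a(A)\ge(1-\ep)\,I_r(\mu(A))
\end{equation}
for all $n\ge1$, all $\mu\in\cM(n,r)$ and all Borel sets $A\subset\R^n$.
\end{theorem}

This is an inequality of L\'evy--Gromov type in which the tail index takes the place of a lower curvature bound. It is sharp in a strong sense. At no volume can $I_r$ be replaced by a larger number, even if $a$ is allowed to grow with the dimension as $o(\sqrt n)$. Equality is approached by balls and their complements for the Pareto measures, given by $\vphi(x)=1+c_n|x|$. Note that $\int|x|^2d\mu=n$, so in high dimension the term $a$ is negligible at a typical point.

We turn to $\Phi$-entropies. For $1\le p<2$, a probability measure $\mu$ and $f\ge0$, let
\[
\cE_p^\mu(f)=\int f^2d\mu-\Big(\int f^p\,d\mu\Big)^{2/p}.
\]
This is the $\Phi$-entropy of $f^p$ for $\Phi(t)=t^{2/p}$. Call a function on $\R$ \emph{admissible} if it is Lipschitz and its derivative has compact support. Let $B_{r,p}$ be the best constant in the one-dimensional inequality
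\[
\cE_p^{\lambda_r}(F)\le B_{r,p}\int F'^2\,d\lambda_r,\qquad F\ge0\text{ admissible}.
\]

\begin{theorem}\label{thm:Beckner}
For every $r>2$, $1\le p<2$ and $\ep>0$ there is $a=a(r,p,\ep)$ such that, for all $n\ge1$, all $\mu\in\cM(n,r)$ and all bounded Lipschitz functions $f\ge0$,
\begin{equation}\label{eq:Beckner}
\cE_p^\mu(f)\le(1+\ep)\,B_{r,p}\int|\na f|^2\,(a+|x|)^2\,d\mu .
\end{equation}
The constant $B_{r,p}$ cannot be replaced by a smaller one.
\end{theorem}

The sharp Poincar\'e inequality for the inverse gamma law (see \cite{FPTT}) says that $B_{r,1}=1/(r-1)$, the extremal function being $F(s)=e^{-s}$. Since $\cE_p$ is at most the variance, $B_{r,p}\le1/(r-1)$ for every $p$. Changing $a$ and $\ep$, we obtain the optimal form of the Bobkov--Ledoux inequality.

\begin{corollary}\label{cor:Poincare}
For every $r>2$ and $\ep>0$ there is $a=a(r,\ep)$ such that, for all $n\ge1$, all $\mu\in\cM(n,r)$ and all bounded Lipschitz functions $f$,
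\[
\var_\mu(f)\le\frac{1+\ep}{r-1}\int|\na f|^2\,(a^2+|x|^2)\,d\mu .
\]
The constant $1/(r-1)$ is optimal.
\end{corollary}

The Cauchy measure in $\cM(n,r)$ has density proportional to $(r-2+|x|^2)^{-(n+r)/2}$. For $4\le r\le n+2$ its best Poincar\'e constant with the weight $r-2+|x|^2$ is $1/(2(r-2))$, see \cite{Huguet}. Thus Cauchy measures, the usual prototype of convex measures, are not the worst case: for large $r$ they miss it by a factor close to $2$.

Our last result is an asymmetric covariance estimate, in the spirit of \cite{CCL,Nguyen}. Let $1<p<\infty$ and $q=p/(p-1)$, and let $K_{r,p}$ be the best constant in
\[
|\cov_{\lambda_r}(F,G)|\le K_{r,p}\|F'\|_{L^q(\lambda_r)}\|G'\|_{L^p(\lambda_r)},\qquad F,G\text{ admissible}.
\]
It is finite because $\lambda_r$ satisfies Cheeger's inequality, and $K_{r,2}=1/(r-1)$.

\begin{theorem}\label{thm:cov}
For every $r>2$, $1<p<\infty$ and $\ep>0$ there is $a=a(r,p,\ep)$ such that, for all $n\ge1$, all $\mu\in\cM(n,r)$ and all bounded Lipschitz functions $g,h$,
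\begin{equation}\label{eq:cov}
|\cov_\mu(g,h)|\le(1+\ep)\,K_{r,p}\,\|w_a\na g\|_{L^q(\mu)}\,\|w_a\na h\|_{L^p(\mu)} .
\end{equation}
The constant $K_{r,p}$ cannot be replaced by a smaller one.
\end{theorem}

In Theorems \ref{thm:Beckner} and \ref{thm:cov} there is no further restriction on the exponent, whereas the ranges in \cite{Nguyen} depend on $\beta$ and $n$. We do not know whether one can take $\ep=0$ with a finite $a$. We also do not have closed formulas for the one-dimensional constants $B_{r,p}$ and $K_{r,p}$, except in the case of the variance.

Let us describe the method and the ideas that it borrows. We write $\mu$ as the law of $Y/T$, where $(Y,T)$ has density proportional to $t^{r-1}$ on a convex body in $\R^{n+1}$. This passage to the perspective of $\vphi$ is classical, and Bobkov and Ledoux \cite{BL} use a representation of this kind for Cauchy measures. We then apply Klartag's needle decomposition \cite{Klartag17} to the \emph{Lebesgue} measure of the body, so that every needle keeps the factor $t^{r-1}$. This factor gives the sharp comparison for the $t$-component of a needle. The $y$-component of most needles is short, by the Kannan--Lov\'asz--Simonovits (KLS) theorem. Bounding the length of needles through the concentration of their guiding function is Klartag's idea \cite{Klartag17}. The argument breaks down near the origin of $\R^{n+1}$, but that region is so small that it matters only for sets of extremely small measure. Those we treat directly with \eqref{eq:Borell}, in the manner of \cite{Bobkov07,BL}.

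The KLS theorem is very recent \cite{BKL,SZ,BK,Milman}. If one uses instead Klartag's earlier logarithmic bound \cite{Klartag23}, the same proofs give all our results with $a$ multiplied by $\sqrt{\log(n+1)}$. The optimal constants are not affected.

Section \ref{sec:iso} contains the proof of Theorem \ref{thm:iso} and of its sharpness. Section \ref{sec:func} does the same for Theorems \ref{thm:Beckner} and \ref{thm:cov}.

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

Throughout, $c$ and $C$ denote positive constants that depend only on $r$ and may change from line to line. We write $I=I_r$, and $\B_a$ is the closed Euclidean ball of radius $a$ centered at the origin. We use the following known results.

\begin{itemize}
\item[(A)] \emph{The KLS theorem} \cite{BKL,SZ,BK,Milman}. The Poincar\'e constant of a log-concave probability measure $\pi$ on a Euclidean space is at most $C\|\Cov(\pi)\|_{op}$. Hence, by \cite{GM}, if $\|\Cov(\pi)\|_{op}\le C$, every $1$-Lipschitz function $\xi$ satisfies $\pi(|\xi-\int\xi d\pi|>s)\le Ce^{-cs}$ for $s>0$.

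\item[(B)] \emph{The slicing theorem} \cite{KL}. A log-concave probability density on $\R^n$ with covariance matrix $\Sigma$ is bounded by $C^n(\det\Sigma)^{-1/2}$.

\item[(C)] \emph{Needle decomposition} \cite[Theorems 1.2 and 1.5]{Klartag17}. Let $P$ be a bounded open convex set in a Euclidean space of dimension at least $2$, and let $H$ be integrable on $P$ with integral zero. Then the Lebesgue measure on $P$ is a mixture of measures carried by disjoint segments or points, and $H$ has integral zero for almost each of them. Those carried by segments have log-concave densities. Moreover, there is a single $1$-Lipschitz function $\xi$ on $P$ which is an arclength parameter on almost every segment.

\item[(D)] \emph{One-dimensional estimates} \cite[Section 4]{Bobkov99}. If $\rho$ is a log-concave probability density on $\R$ with standard deviation $\sigma$ and quantile function $S$, then $c\min\{u,1-u\}\le\sigma\rho(S(u))\le C$ for $0<u<1$.
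\end{itemize}

We have $(\log Q)'=1/J$ and $J'=r-Q$. Therefore $J$ is concave, $J(u)/u\to r$ and $J(1-u)/u\to\infty$ as $u\to0$. It follows that $I$ is concave, symmetric about $1/2$ and $r$-Lipschitz, and that
\begin{equation}\label{eq:Ibounds}
c\min\{u,1-u\}\le I(u)\le r\min\{u,1-u\},\qquad \lim_{u\to0}I(u)/u=r .
\end{equation}
The model enters through the next lemma, which is a form of the classical comparison of log-concave perturbations of a gamma law with that law.

\begin{lemma}\label{lem:1d}
Let $\rho(t)=t^{r-1}\ell(t)$ be a probability density on $(0,\infty)$, with $\ell$ log-concave. Then its quantile function $S$ satisfies $(\log S)'\le1/J$ on $(0,1)$.
\end{lemma}

\begin{proof}
Fix $u$ and put $t_0=S(u)$. We must show that $t_0\rho(t_0)\ge J(u)$. By log-concavity there is $\kappa\in\R$ such that $\ell(st_0)\le\ell(t_0)e^{\kappa(1-s)}$ for all $s>0$. Hence
\[
u\le t_0\rho(t_0)\int_0^1s^{r-1}e^{\kappa(1-s)}ds,\qquad
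1-u\le t_0\rho(t_0)\int_1^\infty s^{r-1}e^{\kappa(1-s)}ds .
\]
For the gamma density both relations are equalities, with $Q(u)$ in place of $\kappa$ and $J(u)$ in place of $t_0\rho(t_0)$. The first integral increases with $\kappa$ and the second decreases. So the claim follows from the first inequality if $\kappa\le Q(u)$, and from the second otherwise.
\end{proof}

Now fix $\mu\in\cM(n,r)$. Let $X$ have law $\mu$, let $U$ be uniform on $(0,1)$ and independent of $X$, and define
\[
T=\frac{U^{1/\beta}}{\vphi(X)},\qquad Y=TX .
\]
The pair $(X,T)$ has density $\beta Z^{-1}t^{\beta-1}$ on $\{0<t\vphi(x)<1\}$. Hence the law $\pi$ of $(Y,T)$ is
\[
d\pi=\beta Z^{-1}\,t^{r-1}1_P(y,t)\,dy\,dt,\qquad P=\mathrm{int}\,\{(y,t):t>0,\ t\vphi(y/t)<1\}.
\]
The set $P$ is convex, because $t\vphi(y/t)$ is a convex function. It is bounded, because otherwise it would contain a half-cylinder, which has infinite mass. Thus $\pi$ is log-concave, and its image under $(y,t)\mapsto y/t$ is $\mu$. Multiplying $\vphi$ by a constant, we assume from now on that $\E T=1$.

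\begin{lemma}\label{lem:lift}
For all positive $\theta,R,a$ we have
\begin{itemize}
\item[(i)] $\P(T\le\theta)\le C\theta^2$;
\item[(ii)] $c\,\mathbf I_n\le\Cov(Y)\le C\,\mathbf I_n$;
\item[(iii)] $\P(|Y|\le R)\le(CR/\sqrt n)^n$;
\item[(iv)] $\mu(\B_a)\ge(c\min\{1,a/\sqrt n\})^n$, and $\mu(\B_a)\ge1/2$ if $a\ge2\sqrt n$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality, the density of $T$ is $t^{r-1}$ times a log-concave function. Let $S$ be its quantile function. By Lemma \ref{lem:1d}, $S/Q$ is nonincreasing. Therefore $1=\E T\le S(1/2)\,(1+r/Q(1/2))$, so that $S(1/2)\ge c$, and then $S(u)\ge cQ(u)$ for $u\le1/2$. With $k=1+r/2\in(2,r)$ we conclude that
\begin{equation}\label{eq:negmoment}
\E T^{-k}\le C .
\end{equation}
This gives (i).

Let $e$ be a unit vector. The variable $W=\la Y,e\ra=T\la X,e\ra$ is log-concave, and Markov's inequality gives $\P(|W|\le18)\ge1-\frac19-\frac16>\frac23$. By Borell's lemma \cite{Borell74}, $\|W\|_2\le C$, which is the upper bound in (ii). For the lower bound let $\sigma^2=\var(W)$. Since $\E(W/T)=0$ and $\E(1/T)\ge1$,
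\[
|\E W|\le\big|\E\big[(W-\E W)/T\big]\big|\le C\sigma ,
\]
and so $\|W\|_2\le C\sigma$. Define $j$ by $1/j+1/k=1/2$. Moments of log-concave variables are comparable, again by Borell's lemma, whence
\[
1=\|W/T\|_2\le\|W\|_j\,\|1/T\|_k\le C\|W\|_2\le C\sigma .
\]
This proves (ii). Assertion (iii) follows from (ii), (B) and the bound $|\B_R|\le(CR/\sqrt n)^n$.

By Jensen's inequality and \eqref{eq:negmoment}, $\vphi(0)\le\E\vphi(X)\le\E(1/T)\le C$. Also $\E(1/\vphi(X))=(\beta+1)/\beta\le2$. By Markov's inequality, the set $E=\{|x|\le2\sqrt n,\ \vphi(x)\ge1/8\}$ has measure at least $1/2$. Let $s=\min\{1,a/(2\sqrt n)\}$. For $x\in E$ we have $\vphi(sx)\le\max\{\vphi(0),\vphi(x)\}\le C\vphi(x)$. Therefore $\mu(\B_a)\ge\mu(sE)\ge s^nC^{-\beta}/2$, and (iv) follows.
\end{proof}

The next proposition is the key to all three theorems.

\begin{proposition}\label{prop:needles}
Let $0<\eta<1$. There is $L=L(r,\eta)$ with the following property. For every bounded Borel function $H$ on $\R^n$ with $\int Hd\mu=0$, we can write $\pi=\int\pi_\al\,d\nu(\al)$, where $\nu$ and the $\pi_\al$ are probability measures, in such a way that
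\begin{itemize}
\item[(i)] $\int H(y/t)\,d\pi_\al=0$ for $\nu$-almost every $\al$;
\item[(ii)] for $\al$ in a set $\cG$ with $\nu(\cG)\ge1-\eta$, the measure $\pi_\al$ is the image of the Lebesgue measure on $(0,1)$ under a $C^1$ curve $u\mapsto(y(u),t(u))$ satisfying
\begin{equation}\label{eq:curve}
0\le\frac{t'(u)}{t(u)}\le\frac1{J(u)},\qquad |y'(u)|\le\frac{L}{\min\{u,1-u\}} .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Equip $\R^{n+1}$ with the Euclidean norm $(|y|^2+t^2/\var(T))^{1/2}$. By Lemma \ref{lem:lift}(ii), the covariance operator of $\pi$ then has norm at most $C$. Apply (C) to $P$ and the function $t^{r-1}H(y/t)$. Multiply each of the resulting measures by $\beta Z^{-1}t^{r-1}$, normalize it, and move its mass into the mixing measure. This gives the decomposition and (i).

Each $\pi_\al$ is a point mass, or has a density on a segment which is $t^{r-1}$ times a log-concave function. In particular it is log-concave. Let $\sigma_\al$ be the standard deviation of $\xi$ under $\pi_\al$, and let $m=\int\xi\,d\pi$. If $\sigma_\al>s$, the upper bound in (D) gives $\pi_\al(|\xi-m|>cs)\ge1/2$. By (A),
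\[
\nu(\sigma_\al>s)\le2\pi(|\xi-m|>cs)\le Ce^{-c's}.
\]
Choose $s=C\log(2/\eta)$ so that this is at most $\eta$, and put $\cG=\{\sigma_\al\le s\}$.

For a point mass take a constant curve. Otherwise parametrize the segment by the quantiles of $\pi_\al$, in a direction in which $t$ does not decrease. By the lower bound in (D), the speed of this curve is at most $C\sigma_\al/\min\{u,1-u\}$. This proves the second estimate in \eqref{eq:curve}. The first is trivial if $t$ is constant on the segment. If not, $t$ is an affine parameter on it, and Lemma \ref{lem:1d} applies to the law of $t$ under $\pi_\al$.
\end{proof}

For $\al\in\cG$ put $x(u)=y(u)/t(u)$. Since $x'=y'/t-x\,t'/t$, we have
\begin{equation}\label{eq:speed}
|x'(u)|\le\frac{|x(u)|}{J(u)}+\frac{L}{t(u)\min\{u,1-u\}} .
\end{equation}
We regard functions on $\R^n$ as functions of $(y,t)$ through $x=y/t$. A Lipschitz function $f$ is differentiable $\mu$-almost everywhere. So, for $\nu$-almost every $\al\in\cG$, the bound $|(f\circ x)'|\le|\na f(x)|\,|x'|$ holds almost everywhere on $(0,1)$.

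\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $0<\ep<1/4$. It is enough to prove \eqref{eq:iso} with $1-C\ep$ in place of $1-\ep$. Passing to the complement, we may assume that $v=\mu(A)\le1/2$. Put $m_a=\mu(\B_a)$, and let $f:\R^n\to[0,1]$ be a Lipschitz function. We shall use repeatedly that, for any probability measure $\mu'$,
\begin{equation}\label{eq:layers}
\int_0^1|\mu'(f>s)-\mu'(A)|\,ds\le\|f-1_A\|_{L^1(\mu')} .
\end{equation}

\emph{Step 1: the case $v\le\ep^rm_a$.} For $0<\tau<1$ let
\[
f_\tau(x)=\sup_{z\in\B_a}f\Big(\frac{x-\tau z}{1-\tau}\Big),
\]
so that $\{f_\tau>s\}=(1-\tau)\{f>s\}+\tau\B_a$. Write $v_s=\mu(f>s)$ and $\kappa_s=(v_s/m_a)^{1/r}$. By \eqref{eq:Borell} and convexity,
\[
\mu(f_\tau>s)\ge v_s\big(1-\tau(1-\kappa_s)\big)^{-r}\ge v_s+\tau rv_s(1-\kappa_s).
\]
On the other hand, $(f_\tau-f)/\tau\le\|f\|_{\rm Lip}\,w_a/(1-\tau)$, and the upper limit of $(f_\tau-f)/\tau$ as $\tau\to0$ is at most $|\na f|w_a$ almost everywhere. Fatou's lemma gives
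\[
\int|\na f|\,w_a\,d\mu\ge r\int_0^1v_s(1-\kappa_s)\,ds .
\]
Letting $f\to1_A$ and using \eqref{eq:layers} and \eqref{eq:Ibounds}, we obtain, for any $a>0$,
\[
\Per_a(A)\ge rv\big(1-(v/m_a)^{1/r}\big)\ge(1-\ep)I(v).
\]

\emph{Step 2: the choice of $a$.} Let $L=L(r,\ep)$ be given by Proposition \ref{prop:needles}. Put $R=rL/\ep$ and $\theta=rL/a$, and define
\[
\cN=\{(y,t):|y|<R,\ t<\theta\},\qquad\cN'=\{(y,t):|y|\le2R,\ t<\theta\}.
\]
We claim that if $a$ is large enough, depending on $r$ and $\ep$ only, then
\begin{equation}\label{eq:choice}
\P(T<\theta)\le\ep/2\qquad\text{and}\qquad\pi(\cN')\le\ep^{r+1}m_a .
\end{equation}
The first condition follows from Lemma \ref{lem:lift}(i). By parts (iii) and (iv) of that lemma, there is a constant $C_0=C_0(r)$ such that
\[
\frac{\pi(\cN')}{m_a}\le\Big(\frac{C_0R}{\min\{a,\sqrt n\}}\Big)^n .
\]
Fix $n_0$ with $\sqrt{n_0}\ge2C_0R$ and $2^{-n_0}\le\ep^{r+1}$, and take $a\ge2\sqrt{n_0}$. Then the second condition holds for all $n\ge n_0$. For $n<n_0$ we have $m_a\ge1/2$ and $\pi(\cN')\le\P(T<\theta)\le C(rL/a)^2$, so it holds after increasing $a$. This proves the claim.

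\emph{Step 3: the case $v>\ep^rm_a$.} Apply Proposition \ref{prop:needles} with $\eta=\ep$ and $H=1_A-v$. Then $\pi_\al(A)=v$ for almost every $\al$. Let $\cG'$ be the set of $\al\in\cG$ with $t(1/2)\ge\theta$. For $\al\in\cG\setminus\cG'$ we have $\pi_\al(t<\theta)\ge1/2$, so $\nu(\cG')\ge1-2\ep$ by \eqref{eq:choice}.

Fix $\al\in\cG'$. Let $u_\al$ be the supremum of those $u$ for which $(y(u),t(u))\in\cN$, and let $u_\al=0$ if there are none. Since $t$ is nondecreasing, $u_\al\le1/2$. For $u_\al/2<u<u_\al$ we have $t(u)<\theta$ and, by \eqref{eq:curve}, $|y(u)|\le R+L\log2\le2R$. Therefore
\begin{equation}\label{eq:ualpha}
u_\al\le2\pi_\al(\cN').
\end{equation}
Outside $\cN$ we have $rL/t\le\max\{\ep|x|,a\}$. Together with \eqref{eq:speed}, \eqref{eq:Ibounds} and $I\le J$, this gives
\begin{equation}\label{eq:main}
I(u)\,|x'(u)|\le|x(u)|+\frac{rL}{t(u)}\le(1+\ep)\,w_a(x(u)),\qquad u_\al<u<1 .
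\end{equation}

Put $F(u)=f(x(\max\{u,u_\al\}))$. The $1$-periodic extension of $I$ is even and subadditive. Modulo $1$, the length of a finite union of intervals is an alternating sum of its endpoints. For almost every $s$ the set $\{F=s\}$ is locally finite in $(0,1)$, and exhausting $(0,1)$ by compact intervals we get $\sum_{F(u)=s}I(u)\ge I(|\{F>s\}|)$. By \eqref{eq:main} and the one-dimensional coarea formula,
\[
(1+\ep)\int|\na f|\,w_a\,d\pi_\al\ge\int_0^1I(u)|F'(u)|\,du\ge\int_0^1I(|\{F>s\}|)\,ds .
\]
The length $|\{F>s\}|$ differs from $\pi_\al(f>s)$ by at most $u_\al$, and $I$ is $r$-Lipschitz. So \eqref{eq:layers} shows that the last integral is at least
\[
I(v)-ru_\al-r\|f-1_A\|_{L^1(\pi_\al)} .
\]
Integrate over $\al\in\cG'$, use \eqref{eq:ualpha}, and let $f\to1_A$ in $L^1(\mu)$. We obtain
\[
(1+\ep)\Per_a(A)\ge(1-2\ep)I(v)-2r\pi(\cN').
\]
Finally, $\pi(\cN')\le\ep^{r+1}m_a<\ep v\le C\ep I(v)$ by \eqref{eq:choice} and \eqref{eq:Ibounds}. This completes the proof.
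\end{proof}

We now check that Theorem \ref{thm:iso} is sharp. Let $\mu_n$ be the measure given by
\[
\vphi(x)=1+\frac{|x|}{b_n},\qquad b_n^2=\frac{(r-1)(r-2)}{n+1}.
\]
Under $\mu_n$, the norm $|x|$ is distributed as $b_nG_n/G_r$, where $G_n$ and $G_r$ are independent gamma variables with parameters $n$ and $r$. Hence $\int|x|^2d\mu_n=n$, and $\mu_n\in\cM(n,r)$ by rotational symmetry. The function
\begin{equation}\label{eq:Sn}
s_n(x)=\log(nb_n/|x|)
\end{equation}
is distributed as $\log G_r-\log(G_n/n)$. Since $G_n/n\to1$ in probability, the density $\rho_n$ of $s_n$ converges uniformly and in $L^1$ to that of $\lambda_r$.

Fix $v\in(0,1)$, and choose $s$ so that $A=\{s_n<s\}$ has $\mu_n$-measure $v$. Then $s\to\log Q(v)$, and $A$ is the complement of a ball whose radius $R_n$ is of order $\sqrt n$. As $|x|\,|\na s_n|=1$,
\[
\Per_a(A)\le(1+a/R_n)\,\rho_n(s)\longrightarrow J(v)
\]
whenever $a=o(\sqrt n)$. In the same way, balls of measure $v$ give $J(1-v)$. So $I_r(v)$ cannot be increased.

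\section{Proof of Theorems \ref{thm:Beckner} and \ref{thm:cov}}\label{sec:func}

Rearranging a function by means of Theorem \ref{thm:iso} would replace $\lambda_r$ by a symmetric measure and lose the sharp constants. We split the function instead. Its bounded part is handled by Proposition \ref{prop:needles}, and its tails by Theorem \ref{thm:iso}. In this section norms are taken with respect to $\mu$ unless otherwise stated, and $\osc f=\sup f-\inf f$.

We need three elementary facts about $\cE_p$, $1\le p<2$, which hold on any probability space. First,
\begin{equation}\label{eq:Evar}
\frac{2-p}{p}\,\var(f)\le\cE_p(f)\le\var(f).
\end{equation}
The upper bound is Jensen's inequality. For the lower one, H\"older's inequality with $\vartheta=2(p-1)/p$ gives $\|f\|_p^2\le(1-\vartheta)\|f\|_1^2+\vartheta\|f\|_2^2$.

Second, if $f\ge0$, $f+k\ge0$ and $m=\|f\|_p$, then
\begin{equation}\label{eq:perturb}
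\cE_p(f+k)\le\cE_p(f)+\int k^2+2\int|f-m|\,|k| .
\end{equation}
This is clear if $m=0$. Otherwise H\"older's inequality gives $\|f+k\|_p\ge m+m^{1-p}\int f^{p-1}k$, and hence $\|f+k\|_p^2\ge m^2+2\int m^{2-p}f^{p-1}k$. Since $m^{2-p}f^{p-1}$ lies between $m$ and $f$, \eqref{eq:perturb} follows.

Third, the one-dimensional constants dominate the constants in Hardy's inequality:
\begin{equation}\label{eq:Hardyconst}
B_{r,p}\ge\frac4{r^2}\quad(1\le p<2),\qquad K_{r,p}\ge\frac{pq}{r^2}\quad(1<p<\infty).
\end{equation}
To see the second bound, take a smooth function $\psi\ge0$, $\psi\not\equiv0$, supported in $[-2,-1]$, and put
\[
F(s)=e^{-rs/q}\psi(s/N)^p,\qquad G(s)=e^{-rs/p}\psi(s/N)^q .
\]
The density of $\lambda_r$ is $e^{rs-e^s}/\Gamma(r)$. So, with norms taken with respect to $\lambda_r$, we have $\|F'\|_q/\|F\|_q\to r/q$ and $\|G'\|_p/\|G\|_p\to r/p$ as $N\to\infty$. Moreover $\int FG\,d\lambda_r=\|F\|_q\|G\|_p$, because $p+q=pq$. The measure of the common support tends to zero, so the product of the means is negligible. For the first bound take $F(s)=e^{-rs/2}\psi(s/N)$. For the same reason $\|F\|_p=o(\|F\|_2)$ when $p<2$.

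\begin{lemma}\label{lem:bulk}
For every $0<\eta<1/2$ there is $a=a(r,\eta)$ such that, for bounded Lipschitz functions $f\ge0$, $g$ and $h$,
\begin{align}
\cE^\mu_p(f)&\le B_{r,p}\|w_a\na f\|_2^2+8\eta\,(\osc f)^2,&&1\le p<2,\label{eq:bulkE}\\
|\cov_\mu(g,h)|&\le K_{r,p}\|w_a\na g\|_q\|w_a\na h\|_p+6\eta\,\osc g\,\osc h,&&1<p<\infty.\label{eq:bulkC}
\end{align}
\end{lemma}

\begin{proof}
Consider any decomposition given by Proposition \ref{prop:needles}. By Lemma \ref{lem:lift}(i) we can fix $\theta=\theta(r,\eta)>0$ with $\P(T<\theta)\le\eta^2$. Let $\cG'$ be the set of $\al\in\cG$ with $t(\eta)\ge\theta$. Then $\nu(\cG')\ge1-2\eta$. Put $a=L\max J/(\theta\eta)$. By \eqref{eq:speed},
\[
J(u)\,|x'(u)|\le w_a(x(u))\qquad\text{for }\al\in\cG',\ \eta\le u\le1-\eta .
\]
For such $\al$ and a Lipschitz function $f$, let $\tilde f$ be the continuous function on $(0,1)$ which equals $f\circ x$ on $[\eta,1-\eta]$ and is constant on each of the two remaining intervals. The substitution $s=\log Q(u)$ carries the Lebesgue measure to $\lambda_r$, and $d/ds=J(u)\,d/du$. So $\tilde f$ is an admissible function of $s$, and
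\begin{equation}\label{eq:transfer}
\|d\tilde f/ds\|_{L^j(\lambda_r)}\le\|w_a\na f\|_{L^j(\pi_\al)},\qquad1\le j<\infty .
\end{equation}
Also $\tilde f$ differs from $f\circ x$ by at most $\osc f$, on a set of measure at most $2\eta$.

For \eqref{eq:bulkE} choose $H=f^p-\int f^pd\mu$. Then $\int f^pd\pi_\al$ does not depend on $\al$, and therefore $\cE_p^\mu(f)=\int\cE_p^{\pi_\al}(f)\,d\nu(\al)$. For $\al\in\cG'$, \eqref{eq:perturb} and \eqref{eq:transfer} give
\[
\cE_p^{\pi_\al}(f)\le\cE_p^{\lambda_r}(\tilde f)+6\eta(\osc f)^2\le B_{r,p}\int|\na f|^2w_a^2\,d\pi_\al+6\eta(\osc f)^2 .
\]
For the other $\al$ we have $\cE_p^{\pi_\al}(f)\le(\osc f)^2$ by \eqref{eq:Evar}. Integrating in $\al$ proves \eqref{eq:bulkE}.

For \eqref{eq:bulkC} choose $H=g-\int g\,d\mu$. Then $\cov_\mu(g,h)=\int\cov_{\pi_\al}(g,h)\,d\nu(\al)$. For $\al\in\cG'$, replacing $g,h$ by $\tilde g,\tilde h$ changes the covariance by at most $4\eta\,\osc g\,\osc h$. So
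\[
|\cov_{\pi_\al}(g,h)|\le K_{r,p}\|w_a\na g\|_{L^q(\pi_\al)}\|w_a\na h\|_{L^p(\pi_\al)}+4\eta\,\osc g\,\osc h .
\]
For the other $\al$ we use the bound $\osc g\,\osc h$. H\"older's inequality in $\al$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:tail}
For every $0<\ep<1$ there are $v_0\in(0,\ep]$ and $a$, depending only on $r$ and $\ep$, such that the following holds for every bounded Lipschitz function $k$ and $1<j<\infty$.
\begin{itemize}
\item[(i)] If $\mu(k\ne0)\le v_0$, then $\|k\|_j\le(1+\ep)\frac jr\,\|w_a\na k\|_j$.
\item[(ii)] If $0$ is a median of $k$, then $\|k\|_j\le Cj\,\|w_a\na k\|_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For a bounded Lipschitz function $f\ge0$, the functions $\min\{1,N(f-s)_+\}$ converge to $1_{\{f>s\}}$ as $N\to\infty$. Fatou's lemma then gives the coarea inequality
\[
\int|\na f|\,w_a\,d\mu\ge\int_0^\infty\Per_a(\{f>s\})\,ds .
\]
By Theorem \ref{thm:iso} and \eqref{eq:Ibounds}, we can choose $v_0$ and $a$ so that $\Per_a(A)\ge r\mu(A)/(1+\ep)$ when $\mu(A)\le v_0$, and $\Per_a(A)\ge c\mu(A)$ when $\mu(A)\le1/2$. Apply the coarea inequality to $|k|^j$ for (i), and to $k_+^j$ and $k_-^j$ for (ii), and use H\"older's inequality.
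\end{proof}

It remains to choose the level at which to split. Put $\delta_i=2^{-i}v_0$ for $i\ge1$. For a function $k$ let $M_i(k)$ be the least $M\ge0$ with $\mu(|k|>M)\le\delta_i$. The decreasing rearrangement of $|k|$ is at least $M_i(k)$ on $(\delta_i/2,\delta_i)$, so
\begin{equation}\label{eq:pigeon}
\sum_{i\ge1}\delta_iM_i(k)^j\le2\|k\|_j^j .
\end{equation}
By \emph{splitting $k$ at level $i$} we mean writing $k=k_1+k_2$ with $k_1=\max\{-M_i(k),\min\{k,M_i(k)\}\}$. Then $\mu(k_2\ne0)\le\delta_i$ and $|k_2|\le|k|$. At almost every point, one of $\na k_1,\na k_2$ vanishes and the other equals $\na k$.

In the two proofs below, $0<\ep<1$, and it suffices to obtain the factor $1+C_p\ep$, where $C_p$ depends only on $r$ and $p$. The number $v_0$ comes from Lemma \ref{lem:tail}. We then choose a large integer $N$, next a small $\eta$, and finally $a$ so large that Lemmas \ref{lem:bulk} and \ref{lem:tail} both hold. All these choices depend only on $r$, $p$ and $\ep$.

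\begin{proof}[Proof of Theorem \ref{thm:Beckner}]
By homogeneity we may assume that $\var_\mu(f)=1$. Let $\bar f=\int fd\mu$ and $k=f-\bar f$. By \eqref{eq:pigeon} there is $i\le N$ such that $M=M_i(k)$ satisfies $\delta_iM^2\le2/N$. In particular $M^2\le2/\delta_N$. Split $k$ at level $i$, and put $f_1=\bar f+k_1$. This function lies between $f$ and $\bar f$, so it is nonnegative, and $\osc f_1\le2M$. Since $\|k_2\|_1\le\sqrt{\delta_i}\,\|k_2\|_2\le\sqrt{\delta_i}$, inequality \eqref{eq:perturb} gives
\[
\cE^\mu_p(f)\le\cE^\mu_p(f_1)+\|k_2\|_2^2+4\sqrt{2/N}.
\]
Bound the first term by \eqref{eq:bulkE}, and the second by Lemma \ref{lem:tail}(i) and \eqref{eq:Hardyconst}. We get
\[
\cE^\mu_p(f)\le(1+\ep)^2B_{r,p}\big(\|w_a\na k_1\|_2^2+\|w_a\na k_2\|_2^2\big)+\frac{64\eta}{\delta_N}+4\sqrt{2/N}.
\]
The sum in parentheses equals $\|w_a\na f\|_2^2$. Choose $N$ and then $\eta$ so that the last two terms add up to at most $\ep(2-p)/(2p)$. By \eqref{eq:Evar} this is at most $\frac\ep2\,\cE^\mu_p(f)$, which can be absorbed in the left-hand side. This proves \eqref{eq:Beckner}.
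\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
We may assume that $g$ and $h$ have median zero and that $\|g\|_q=\|h\|_p=1$. By \eqref{eq:pigeon} there is $i\le N$ with
\[
\delta_i\big(M_i(g)^q+M_i(h)^p\big)\le4/N .
\]
Split both functions at level $i$. Since $\|h_2\|_1\le\delta_i^{1/q}$ and $\|g_2\|_1\le\delta_i^{1/p}$, the mixed terms satisfy
\[
|\cov_\mu(g_1,h_2)|+|\cov_\mu(g_2,h_1)|\le2(4/N)^{1/q}+2(4/N)^{1/p}.
\]
By H\"older's inequality, Lemma \ref{lem:tail}(i) and \eqref{eq:Hardyconst},
\[
|\cov_\mu(g_2,h_2)|\le(1+\delta_i)\|g_2\|_q\|h_2\|_p\le(1+\ep)^3K_{r,p}\|w_a\na g_2\|_q\|w_a\na h_2\|_p .
\]
As $\osc g_1\,\osc h_1\le16/\delta_N$, inequality \eqref{eq:bulkC} gives
\[
|\cov_\mu(g_1,h_1)|\le K_{r,p}\|w_a\na g_1\|_q\|w_a\na h_1\|_p+96\eta/\delta_N .
\]
Choose $N$ and then $\eta$ so that the additive errors total at most $\ep$. The gradients of the two pieces of each function are carried by disjoint sets, so H\"older's inequality for sums of two terms yields
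\[
|\cov_\mu(g,h)|\le(1+\ep)^3K_{r,p}\|w_a\na g\|_q\|w_a\na h\|_p+\ep .
\]
Finally, Lemma \ref{lem:tail}(ii) shows that $1=\|g\|_q\|h\|_p\le Cpq\,\|w_a\na g\|_q\|w_a\na h\|_p$. In view of \eqref{eq:Hardyconst}, the term $\ep$ can therefore be absorbed in the constant, and \eqref{eq:cov} follows.
\end{proof}

We finish with the optimality of the constants. Let $\mu_n$ be the Pareto measures of Section \ref{sec:iso}, and let $s_n$ be as in \eqref{eq:Sn}. If $F$ is admissible, then $f=F\circ s_n$ is bounded and Lipschitz on $\R^n$, and
\[
w_a|\na f|=(1+a/|x|)\,|F'(s_n)| .
\]
On the support of $\na f$ the norm $|x|$ is of order $\sqrt n$, and the law of $s_n$ converges to $\lambda_r$ in total variation. Hence, as long as $a=o(\sqrt n)$, the entropies, covariances and gradient norms in \eqref{eq:Beckner} and \eqref{eq:cov} converge to their one-dimensional counterparts. No constant smaller than $B_{r,p}$, respectively $K_{r,p}$, can therefore hold in all dimensions. The case $p=1$ gives the optimality in Corollary \ref{cor:Poincare}.

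\end{document}
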